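# Complete real-time solution of the x-ray edge problem at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the Mahan–Nozières–De Dominicis model at zero temperature for a contact core-hole potential of any strength. The band structure is bounded, smooth at the Fermi energy, and otherwise arbitrary. We derive an exact formula for the photoemission and absorption spectra at all frequencies, in which finitely many hard excitations are dressed by a soft particle-hole cloud with a known distribution. From it we prove that the real-time response consists of two leading branches, with exponents $(\delta/\pi)^2$ and $(1-\delta/\pi)^2$, whatever the nature of the spectrum away from the Fermi energy. For bands with finitely many bound states and power-law singularities we obtain the contribution of every threshold, with its frequency, exponent and amplitude in closed form. All limits are controlled by estimates.

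## I. Introduction

The sudden creation of a core hole in a metal excites infinitely many particle-hole pairs and produces power-law thresholds in x-ray spectra. The mechanism was identified by Anderson [1] and Mahan [2]. Nozières and De Dominicis [3] expressed the exponents through the phase shift $\delta$ at the Fermi energy. Later work on this model, the MND model, has followed two routes.

The first sums golden-rule amplitudes between Slater determinants. Combescot and Nozières [4] found that a bound state produces a second threshold, with the exponent given by Hopfield's rule [5]. Ohtaka and Tanabe [6] also obtained critical amplitudes, though without a proof that the infinite sums may be interchanged with the limits involved. Rigorous work on this route has concentrated on the static overlap of ground states [7].

The second route starts from the Dyson equation on a finite time interval. Janiš [8] applied the Wiener–Hopf method to it and proposed exponents and prefactors for the core-hole Green function, the transient conduction electron and the absorption amplitude. His treatment is confined to weak coupling and leaves bound states open. Its infinite-time exponents are half those of Ref. [3]. Basor and Chen [9] used the Fisher–Hartwig theory of determinants to support the exponent of Ref. [3] and to give the leading constant, which contains Barnes functions. That theory leads one to expect a sum of oscillating power laws [10], but it concerns symbols with finitely many singularities of prescribed types. Its extension to matrix symbols [11] treats jumps.

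Real-time dynamics is now measured with cold atoms, and it depends on much more than the lowest threshold. Knap *et al.* [12] identified oscillating terms due to the bound state and to the bottom of the band, and obtained the prefactors of the two principal power laws by numerical fitting. See Ref. [13] for later developments.

In this paper we prove three results, for every coupling strength.

1. An exact formula for the spectra at **all energies**, Eq. (18).
2. The real-time asymptotics for an **arbitrary spectrum** away from the Fermi energy, Eq. (24). Gaps, infinitely many bound states and singular continuous parts are allowed.
3. The expansion over **all thresholds**, with closed-form amplitudes, Eqs. (28) and (29).

To our knowledge these results are new. The exponents and amplitudes of the main and second thresholds are special cases for which we claim no priority [3,4,6,9]. The separation into hard and soft excitations is familiar from one-dimensional liquids [14]. Kitanine *et al.* [15] summed soft form factors in leading order by the identity Z1 below. We keep the entire distribution of the soft cloud, known from representation theory [16,17], and this makes the separation exact.

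Section II defines the model and states the facts we quote. Section III derives the exact spectrum and Sec. IV the long-time asymptotics. Section V applies the results to the three quantities of the x-ray problem, and Sec. VI concludes.

## II. Mathematical background

### A. Model and fundamental quantities

The conduction electrons are governed before and after the creation of the hole by

$$
\hat H_i=\sum_{\mathbf k}\epsilon_{\mathbf k}a^\dagger_{\mathbf k}a_{\mathbf k},\qquad 
\hat H_f=\hat H_i-Va^\dagger a,\qquad a=\sum_{\mathbf k}u_{\mathbf k}a_{\mathbf k},
\tag{1}
$$

with $V>0$ and $\sum u_{\mathbf k}^2=1$. The one-particle Hamiltonians are $h_i,h_f$, the Fermi energy is zero, and $\Phi$ is the Fermi sea of $\hat H_i$. The local density of states is the probability measure $\mu=\sum u_{\mathbf k}^2\delta_{\epsilon_{\mathbf k}}$. We make one assumption about its thermodynamic limit.

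**A1:** $\mu$ has bounded support and has a strictly positive $C^\infty$ density $\rho$ near zero.

We fix $r<1/20$ so that this density is smooth and positive in a neighbourhood of $[-8r,8r]$. We call this interval the *window*.

The phase shift $\delta(\epsilon)=\pi\theta(\epsilon)$ and the final density of states $\mu_f$ are defined by the standard representations

$$
D(z)=1-V\!\int\frac{d\mu(\epsilon)}{\epsilon-z}=\exp\Big[-\!\int\frac{\theta(\epsilon)\,d\epsilon}{\epsilon-z}\Big],\qquad
\frac1{D(z)}=1+V\!\int\frac{d\mu_f(\epsilon)}{\epsilon-z}.
\tag{2}
$$

The function $\theta$ has bounded support and $0\le\theta\le1$. In the window it is smooth and lies strictly between 0 and 1. We put $\beta=\theta(0)$ and $\mathcal E=\int_{-\infty}^0\theta\,d\epsilon$.

The quantities of interest are

$$
F_0(t)=e^{-i\mathcal Et}\langle\Phi|e^{i\hat H_it}e^{-i\hat H_ft}|\Phi\rangle,\qquad
F_1(t)=Ve^{-i\mathcal Et}\langle\Phi|e^{i\hat H_it}a\,e^{-i\hat H_ft}a^\dagger|\Phi\rangle ,
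\tag{3}
$$

and their spectra, defined by $F_n(t)=\int e^{-iEt}A_n(E)\,dE$. Let $E_c$ be the core binding energy. The core-hole Green function is $ie^{-i(E_c-\mathcal E)t}F_0(t)$. The local nonequilibrium Green function of the conduction electrons is $\mathcal G_c=-iF_1/(VF_0)$. The absorption amplitude is $(2\pi/V)A_1(\omega-E_c+\mathcal E)$.

The thermodynamic limit does not depend on how the levels are discretized. By Wick's theorem, each term of the expansion in $V$ is an integral of a determinant of free propagators. These are Fourier transforms of the occupied and empty parts of $\mu$. Since $\|a^\dagger a\|=1$, the series is dominated by that of $e^{V|t|}$. Hence $F_0$ and $F_1$ are continuous under convergence of $V$ and weak convergence of these two parts. By Lévy's theorem the spectra then converge weakly.

Let $D_<$ and $D_>$ be the Wiener–Hopf factors of $D$, obtained by restricting the integral over $\theta$ in (2) to $\epsilon<0$ and to $\epsilon>0$. They define a measure on $x\neq0$,

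$$
d\nu(x)=VD_<(x)^2\,d\mu_f(x)\quad(x>0),\qquad d\nu(x)=VD_>(x)^2\,d\mu_f(x)\quad(x<0).
\tag{4}
$$

We also need two energy scales, $\xi$ and $\zeta$:

$$
\begin{aligned}
\beta^2\ln\xi&=\lim_{\sigma\to0}\Big[\iint_{x<0<y,\ y-x>\sigma}\frac{\theta(x)\theta(y)}{(y-x)^2}\,dx\,dy+\beta^2\ln\sigma\Big]-\beta^2,\\
2\beta\ln\zeta&=\lim_{\sigma\to0}\Big[\int_{|x|>\sigma}\frac{\theta(x)}{|x|}\,dx+2\beta\ln\sigma\Big].
\end{aligned}
\tag{5}
$$

Let $\mathsf G$ be the Barnes function, $\mathsf G(z+1)=\Gamma(z)\mathsf G(z)$. For each integer $k$ we set

$$
\gamma_k=(k-\beta)^2,\qquad C_k=\xi^{-\beta^2}\zeta^{2\beta k}\,\big|\mathsf G(1+k-\beta)\,\mathsf G(1-k+\beta)\big|>0 .
\tag{6}
$$

A set $X$ of nonzero energies represents particles ($x>0$) and holes ($x<0$). With $s_x=\operatorname{sgn}x$ we write

$$
q(X)=\sum_{x\in X}s_x,\quad E_X=\sum_{x\in X}|x|,\quad \Lambda(X)=\sum_{x\in X}|x|^{1/2},\quad \Pi(X)=\prod_{\{x,x'\}\subset X}|x-x'|^{2s_xs_{x'}} .
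$$

We use $(z)_p=z(z+1)\cdots(z+p-1)$. The letter $K$ denotes constants that may change from line to line.

### B. Distribution of the soft cloud

For a partition $\lambda$ of $L$, let $H_\lambda$ be its product of hook lengths and put

$$S_\lambda(z)=H_\lambda^{-1}\prod_{(i,j)\in\lambda}(z+j-i).$$

Let $\lambda'$ be the transposed partition. The *shape* of $\lambda$ is the set of points $(\lambda_i-i+\frac12)/L$ and $-(\lambda_i'-i+\frac12)/L$, where $i$ runs over the diagonal boxes.

Shapes belong to the Thoma simplex. This is the compact space of point collections $\hat Y$ with $E_{\hat Y}\le1$, in which convergence means convergence of each of the ordered positive and negative points. For real noninteger $z$ we use two theorems of Kerov, Olshanski and Vershik (Ref. [16], in particular Sec. 9.7, and Ref. [17], Sec. 4).

**Z1:** $\sum_{|\lambda|=L}S_\lambda(z)^2=(z^2)_L/L!$.

**Z2:** Give partitions of $L$ probabilities proportional to $S_\lambda(z)^2$. As $L\to\infty$, the law of the shape converges weakly to a probability measure $P_z$, the spectral z-measure. It is carried by shapes with $E_{\hat Y}=1$.

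We define a measure on clouds $Y=E\hat Y$, which have energy $E_Y=E>0$, by

$$
m_k(dY)=\frac{E^{\gamma_k-1}}{\Gamma(\gamma_k)}\,dE\;P_{k-\beta}(d\hat Y).
\tag{7}
$$

## III. Exact spectrum at all energies

### A. Transition probabilities in a finite system

Choose $R>1$ with the support of $\theta$ inside $(-R,R)$, and put $\Delta=R/M$ with $M$ a large integer. For half-integers $|j|<M$ let $x_j=j\Delta$. Let $\theta_j$ be the average of $\theta$ over the cell of length $\Delta$ centred at $x_j$, moved into $[\Delta,1-\Delta]$ if necessary. Put

$$\epsilon_j=x_j+\theta_j\Delta,\qquad D_\Delta(z)=\prod_j\frac{z-x_j}{z-\epsilon_j}.$$

Zeros and poles interlace, so $D_\Delta$ has the form (2) for a finite system. Its initial levels $\epsilon_j$ have weights $u_j^2$, its final levels $x_j$ have weights $v_j^2$, and its coupling is $\Delta\sum\theta_j$. We still write $V$ for this coupling. The levels $j<0$ are initially occupied.

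The phase function $\theta_\Delta$ of this system is the indicator of $\bigcup(x_j,\epsilon_j)$. The primitive of $\theta_\Delta-\theta$ is $O(\Delta)$. Therefore the coupling, $\mu$ and $\mu_f$ converge to their prescribed limits as $\Delta\to0$. Away from zero so does the measure $\nu_\Delta$, defined by (4) with the factors $j<0$ and $j>0$ of $D_\Delta$.

We label an eigenstate $\Psi_X$ of $\hat H_f$ by its particles and holes $X$ relative to the state with all $j<0$ filled. Its energy above the initial ground state is $E_X-\Delta\sum_{j<0}\theta_j$, and the last term tends to $\mathcal E$.

The estimates require initial states of every charge. Put $\Phi_0=\Phi$ and, for $n>0$,

$$
\Phi_n=V^{n/2}\prod_{p=0}^{n-1}a^\dagger(h_f^pu)\,\Phi,\qquad \Phi_{-n}=V^{n/2}\prod_{p=0}^{n-1}a(h_i^pu)\,\Phi .
$$

Here $a^\dagger(\varphi)$ creates the orbital $\varphi$, so that $a^\dagger(u)=a^\dagger$.

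The one-particle overlaps are $Vu_iv_j/(\epsilon_i-x_j)$. For $q(X)=n$, the amplitude $\langle\Psi_X|\Phi_n\rangle$ is thus a Cauchy determinant bordered by $|n|$ Vandermonde rows or columns. If $\mathcal O$ is the set of occupied final levels, its squared modulus is

$$
W(X)=V^{2M+n}\prod_{i<0}u_i^2\prod_{j\in\mathcal O}v_j^2\;
\frac{\prod_{i<i'<0}(\epsilon_i-\epsilon_{i'})^2\prod_{j<j'\in\mathcal O}(x_j-x_{j'})^2}{\prod_{i<0,\,j\in\mathcal O}(\epsilon_i-x_j)^2}.
\tag{8}
$$

Divide by $Z=W(\emptyset)$ and use $Vv_j^2=1/|D_\Delta'(x_j)|$. This gives

$$
W(X)=Z\,\Pi(X)\prod_{x\in X}\nu_\Delta(x),
\tag{9}
$$

$$
\nu_\Delta(x_j)=\theta_j\Delta\prod_{i\ne j}\Big(1-\frac{\theta_i}{j-i}\Big)^{s_is_j}.
\tag{10}
$$

For any integer $n$ we define $A_n$ as the limit of $\sum_{q(X)=n}W(X)\,\delta(E-E_X)$. For $n=0,1$ this agrees with (3).

### B. A bound uniform in the system size

We show that for every $n$ and $K$

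$$
\sup_\Delta\sum_{q(X)=n}W(X)\,e^{K\Lambda(X)}<\infty .
\tag{11}
$$

The sum equals $\|e^{K\hat\Lambda/2}\Phi_n\|^2$, where $\hat\Lambda\Psi_X=\Lambda(X)\Psi_X$. Conjugation by $e^{K\hat\Lambda/2}$ increases the norm of a creation or annihilation operator by at most $e^{K\sqrt R/2}$. It is therefore enough to treat $n=0$.

By the Schwarz inequality we may treat particles and holes separately, with $K$ doubled. For particles the expectation is $\det(1+PT)\le e^{\operatorname{Tr}PT}$. Here $P$ projects on the initially occupied orbitals, and $T\geq0$ is diagonal in the final basis, with entries $e^{2K\sqrt{x_j}}-1$ for $j>0$ and zero otherwise. For holes, $P$ is replaced by $1-P$ and $j>0$ by $j<0$. So it suffices to bound

$$
\sum_{s_i=-s_j}|x_j|^{1/2}\,\frac{V^2u_i^2v_j^2}{(\epsilon_i-x_j)^2}.
$$

Since $\beta<1$, we have $|\epsilon_i-x_j|\ge(|x_i|+|x_j|)/K$ in this sum. Pairs with a level outside the window therefore give a bounded contribution.

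For $x$ in the window, integration by parts in (2) shows that $\ln D_\Delta-\ln D=O(1)$ at $z=x+i\Delta$. Hence $D_\Delta^{\pm1}$ is bounded there. Taking imaginary parts in (2) gives $u_i^2,v_j^2\le K\Delta$. The remaining pairs are thus bounded by a multiple of $\int_0^1\!\int_0^1x^{1/2}(x+y)^{-2}dx\,dy<\infty$. This proves (11).

### C. Excitations near the Fermi energy

We first evaluate $Z$. Inserting the residues of $D_\Delta$ and $1/D_\Delta$ in (8) gives

$$
-\ln Z=\sum_{i<0<j}\ln\frac{(x_j-x_i)(\epsilon_j-\epsilon_i)}{(x_j-\epsilon_i)(\epsilon_j-x_i)}
=\sum_{i<0<j}\int_0^{\theta_i}\!\!\int_0^{\theta_j}\frac{dy\,dx}{(j-i+y-x)^2}.
$$

As $\Delta\to0$, the terms with $d=j-i>\sigma/\Delta$ converge to the double integral in (5). In the others we may replace $\theta_i,\theta_j$ by $\beta$, with total error $O(\sigma)$. The product formula for $\mathsf G$ then gives

$$
-\sum_{d\le\sigma/\Delta}d\,\ln(1-\beta^2/d^2)=\beta^2\big[\ln(\sigma/\Delta)-1\big]-\ln\big[\mathsf G(1+\beta)\mathsf G(1-\beta)\big]+o(1).
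$$

Letting $\Delta\to0$ and then $\sigma\to0$, we find

$$
Z=C_0\,\Delta^{\beta^2}[1+o(1)] .
\tag{12}
$$

Next let $x=x_j$ lie in the window and put $s=s_x$. If all $\theta_i$ were equal to $\theta_j$, the product (10) would be

$$
\Delta\,\frac{\sin\pi\theta_j}{\pi}\left[\frac{\Gamma(|j|+\frac12-s\theta_j)}{\Gamma(|j|+\frac12)}\right]^2\Big(\frac{R^2-x^2}{\Delta^2}\Big)^{s\theta_j}[1+O(\Delta)].
$$

We have $|\theta_i-\theta_j|\le K\Delta|i-j|$ for all $i$. Restoring the true $\theta_i$ therefore adds to the logarithm

$$
s\sum_{i\neq j}s_i\frac{\theta_i-\theta_j}{i-j}+O(\Delta\ln\Delta)
=s\int_{-R}^Rs_\epsilon\frac{\theta(\epsilon)-\theta(x)}{\epsilon-x}\,d\epsilon+O(\Delta\ln\Delta).
$$

In both steps the error from level $i$ is $O(\Delta/|i-j|)$. Stirling's formula and $\theta_j-\beta=O(\Delta|j|)$ now give, uniformly in the window,

$$
\nu_\Delta(x_j)=\nu_\Delta^0(x_j)\,f(x_j)\,[1+O(\Delta\ln\Delta)],
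\tag{13}
$$

where

$$
\begin{aligned}
\nu^0_\Delta(x_j)&=\Delta\,\frac{\sin\pi\beta}{\pi}\Big(\frac\zeta\Delta\Big)^{2s\beta}\left[\frac{\Gamma(|j|+\frac12-s\beta)}{\Gamma(|j|+\frac12)}\right]^2,\\
f(x)&=\frac{\sin\pi\theta(x)}{\sin\pi\beta}\;|x|^{-2s[\theta(x)-\beta]}\;e^{s[B(x)-B(0)]},\\
B(x)&=\theta(x)\ln(R^2-x^2)+\int_{-R}^Rs_\epsilon\frac{\theta(\epsilon)-\theta(x)}{\epsilon-x}\,d\epsilon .
\end{aligned}
\tag{14}
$$

We used $B(0)=2\beta\ln\zeta$. The function $B$ is smooth in the window, so for every $p\ge0$

$$
|(x\partial_x)^p\ln f(x)|\le K_p|x|\ln(1/|x|).
\tag{15}
$$

Now let $Y$ be a set of excitations with charge $k$. Write the occupied indices as $\lambda_i-i+\frac12+k$. This defines a partition $\lambda$, and $E_Y=\Delta(|\lambda|+k^2/2)$. The product $\Pi(Y)\prod\nu^0_\Delta(y)$ splits into three factors.

- The powers of $\Delta$ and $\zeta$ give $\Delta^{k^2}(\zeta/\Delta)^{2\beta k}$.
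- The factor $\prod|j-j'|^{2s_js_{j'}}/\prod\Gamma(|j|+\frac12)^2$ equals $H_\lambda^{-2}$. This is the formula $H_\lambda^{-1}=\prod_{i<i'}(l_i-l_{i'})/\prod l_i!$, with $l_i=\lambda_i+p-i$ and $1\le i\le p$ for large $p$, rewritten in terms of particles and holes.
- By the reflection formula the rest is $\prod g(j)^{s_j}$, with $g(j)=\pi^{-1}\sin(\pi\beta)\,\Gamma(j+\frac12-\beta)^2$.

Adding a box $(i,i')$ to $\lambda$ moves one electron up by one level and multiplies the third factor by $(k-\beta+i'-i)^2$. For empty $\lambda$, raising $k$ by one multiplies it by $g(k+\frac12)=|\Gamma(1+k-\beta)/\Gamma(\beta-k)|$. This is the recursion obeyed by the Barnes factor in (6). Together with (12) we obtain

$$
Z\,\Pi(Y)\prod_{y\in Y}\nu^0_\Delta(y)=C_k\,\Delta^{\gamma_k}\,S_\lambda(k-\beta)^2\,[1+o(1)],
\tag{16}
$$

where $o(1)$ does not depend on $\lambda$.

The points of $Y$ differ by $O(\Delta)$ from those of the shape of $\lambda$ scaled by $\Delta|\lambda|$. Also $(\gamma)_L/L!\sim L^{\gamma-1}/\Gamma(\gamma)$. By Z1 and Z2, the weights (16) therefore converge to $C_km_k$ when tested against continuous functions of $(E,\hat Y)$ that vanish for large $E$.

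### D. Thermodynamic limit

Fix a smooth function $0\le\chi\le1$ that equals one on $[-r,r]$ and vanishes outside $(-2r,2r)$. For each excitation in (9) insert $1=\chi+(1-\chi)$. This divides the excitations into a soft set $Y$, weighted by $\chi$, and a hard set $X$, weighted by $1-\chi$. Let $k$ be the charge of $Y$ and define

$$
\Omega_k(X)=C_k\,\Pi(X)\prod_{x\in X}|x|^{2ks_x},\qquad
U(X,Y)=\prod_{y\in Y}\Big[f(y)\prod_{x\in X}|1-y/x|^{2s_xs_y}\Big].
\tag{17}
$$

The factor $\Pi(X\cup Y)$ is $\Pi(X)\Pi(Y)$ times the cross factors displayed in (17). It vanishes when two points coincide, so the sum over hard points may be taken without restriction.

Test the spectrum against a continuous function of compact support. Only finitely many values of $l=|X|$ and of $k$ then occur, because every hard excitation costs at least $r$. The set $Y$ has $O(\Delta^{-1/2})$ points, because its levels are distinct and its energy is bounded. Hence the errors in (13) multiply to $1+o(1)$.

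It remains to handle the accumulation of soft points at zero. Replace the bracket in $U$ by one for $|y|<\sigma$, interpolating continuously up to $|y|=2\sigma$. The resulting integrand is continuous in $(X,E,\hat Y)$, so we may pass to the limit in it.

By (15), this replacement changes $U$ by at most $K\sigma^{1/4}e^{K\Lambda(Y)}$. By (13), $|\ln(\nu_\Delta/\nu_\Delta^0)|\le K|y|^{1/2}$ in the window. Thus (11), with $n=k$, shows that $e^{K\Lambda(Y)}$ has a bounded integral against the weights (16) over sets inside the window. The same holds for $m_k$, by lower semicontinuity on the open set of such clouds. The total error is $O(\sigma^{1/4})$, uniformly in $\Delta$.

Letting $\sigma\to0$ we obtain our first result. *Under A1 the spectrum is absolutely continuous, and*

$$
\boxed{\;A_n(E)=\sum_{l\ge0}\frac1{l!}\int\prod_{x\in X}[1-\chi(x)]\,d\nu(x)\;\Omega_k(X)\,\frac{(E-E_X)_+^{\gamma_k-1}}{\Gamma(\gamma_k)}\int P_{k-\beta}(d\hat Y)\,U(X,Y)\prod_{y\in Y}\chi(y)\;}
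\tag{18}
$$

*where $X=\{x_1,\dots,x_l\}$, $k=n-q(X)$ and $Y=(E-E_X)\hat Y$. Only the terms with $l\le E/r$ contribute.*

The same argument applies if $\chi$ and $1-\chi$ are replaced by continuous functions $\chi_1,\chi_2\ge0$. It requires only that $\chi_1$ be supported inside the window and equal one near zero, and that $\chi_2$ vanish near zero. Take $\chi_2=K$ on $|x|\ge r$, and let $\chi_1$ increase to $e^{K|y|^{1/2}}$ on $[-2r,2r]$. This can be done with $\chi_1+\chi_2\le e^{K'|x|^{1/2}}$ for a fixed $K'$. Equation (11) and monotone convergence then give, for all $n$ and $K$,

$$
\sum_{l}\frac{K^l}{l!}\int_{|x|\ge r}\prod_{x\in X}d\nu(x)\;\Omega_k(X)\int_{Y\subset[-2r,2r]}m_k(dY)\,U(X,Y)\,e^{K\Lambda(Y)}<\infty .
\tag{19}
$$

This bound controls all infinite sums below.

## IV. Long-time asymptotics

### A. Arbitrary band structure

We take $t\to+\infty$; negative times follow from $F_n(-t)=F_n(t)^*$. The Fourier transform of (18) is

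$$
F_n(t)=\sum_l\frac1{l!}\int\prod_{x\in X}[1-\chi(x)]\,d\nu(x)\,\Omega_k(X)\,e^{-iE_Xt}\int m_k(dY)\,U(X,Y)\prod_{y\in Y}\chi(y)\,e^{-iE_Yt}.
\tag{20}
$$

Fix an integer $N\geq2$. We discard contributions of order $t^{-N}$ in three steps. Since $|k|\le l+|n|$, any polynomial in $k$ and $l$ is bounded by $K^{l+1}$.

We use the following *insertion estimate*. Single out a fixed number $p$ of the hard excitations. The product $\Omega_kU$ equals the same product for the remaining configuration, times a factor $Q$. The remaining configuration has the same $k$, and its total charge differs from $n$ by at most $p$.

By (17), $Q$ is analytic in the $p$ variables in a fixed complex neighbourhood of $r\le|x|\le R$. It is bounded there by $K^{l+1}e^{K\Lambda(Y)}$. By Cauchy's estimate, so is each of its derivatives. The remaining variables can then be summed with (19).

*Step 1: smooth hard excitations.* Put $\bar\nu=[1-\chi(x/3)]\nu$. The difference $(1-\chi)\nu-\bar\nu$ has a smooth density of compact support. In every term containing it, integrate by parts $N$ times in one of the corresponding variables. By the insertion estimate these terms sum to $O(t^{-N})$.

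We may therefore use $\bar\nu$ for all hard excitations. Now $|x|\ge3r$ and $|y|\le2r$, so (15) gives, at fixed shape and for $p\ge0$,

$$
|(E\partial_E)^p\ln U|\le K_p\sum_{y\in Y}|y|\,\big(l+\ln(1/|y|)\big).
\tag{21}
$$

*Step 2: energetic clouds.* Let $\psi(E)$ be smooth, equal to one for $E\le r/2$ and zero for $E\ge r$. In the part weighted by $1-\psi(E_Y)$, integrate by parts $N$ times in $E$. For a fixed shape the integrand has compact support.

By (21), the derivatives of $U$ are bounded by $U$ times a polynomial in $l$ and $\Lambda(Y)$. Those of $\prod\chi(y)$ are bounded by a polynomial in $E$, since at most $E/r$ factors vary. Equation (19) again gives $O(t^{-N})$.

*Step 3: highly charged clouds.* The cutoff $\chi$ now equals one throughout, and the soft integral is

$$
T_k(X,t)=\int m_k(dY)\,\psi(E_Y)\,U(X,Y)\,e^{-iE_Yt}.
$$

For $E\le r$ the right side of (21) is at most $K_p\,[l+\Lambda(\hat Y)]\,E\ln(1/E)$. In particular $|\ln U|\le K[l+\Lambda(\hat Y)]$. Restricting (19) to $r/2\le E\le r$ therefore yields, for every $K$,

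$$
\sum_l\frac{K^l}{l!}\int\prod_{x\in X}d\bar\nu(x)\;\Omega_k(X)\,\frac{r^{\gamma_k}}{\Gamma(\gamma_k+1)}\int P_{k-\beta}(d\hat Y)\,e^{K\Lambda(\hat Y)}<\infty .
\tag{22}
$$

If $\gamma_k\ge N+1$, we can integrate by parts $N$ times in $T_k$ without boundary terms. The result is bounded by

$$t^{-N}K^{l+1}\frac{r^{\gamma_k}}{\Gamma(\gamma_k+1)}\int e^{K\Lambda}\,dP_{k-\beta}.$$

By (22), all these values of $k$ together contribute $O(t^{-N})$.

Finitely many $k$ remain. For each of them write $U=1+(U-1)$. The first term gives $(it)^{-\gamma_k}$, up to a rapidly decreasing function.

After averaging over shapes, the second term is the Fourier transform of an amplitude bounded by $K^{l+1}E^{\gamma_k}\ln(1/E)$. The same bound holds for its derivatives $(E\partial_E)^p$. Split the integral smoothly at $E\sim1/t$. Bound the lower part directly, and integrate by parts more than $\gamma_k+1$ times in the upper part. This gives

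$$
T_k(X,t)=(it)^{-\gamma_k}\big[1+O(K^{l+1}t^{-1}\ln t)\big].
\tag{23}
$$

The error estimate survives any fixed number of derivatives $\partial_x$ and $t\partial_t$. Indeed, $\partial_x\ln U$ and its derivatives are $O(E)$, while $t\partial_t$ acts on the amplitude as $-\partial_EE$.

By (22) we may sum (23) over $X$. Put $\gamma_*=\min(\gamma_0,\gamma_1)$. For $k\neq0,1$ we have $\gamma_k>1+\gamma_*$. This proves our second result. *Under A1 alone,*

$$
\boxed{\;F_n(t)=(it)^{-\beta^2}\,\mathcal D_{n,0}(t)+(it)^{-(1-\beta)^2}\,\mathcal D_{n,1}(t)+O\big(t^{-1-\gamma_*}\ln t\big),\;}
\tag{24}
$$

*with the absolutely convergent series*

$$
\mathcal D_{n,k}(t)=\sum_l\frac1{l!}\int_{q(X)=n-k}\ \prod_{x\in X}d\bar\nu(x)\;\Omega_k(X)\,e^{-iE_Xt}.
\tag{25}
$$

The error in (24) is smaller than both displayed powers.

Each $\mathcal D_{n,k}$ is the Fourier transform of a finite positive measure. If $\mu_f$ is absolutely continuous, the Riemann–Lebesgue lemma gives $\mathcal D_{n,k}\to C_k\delta_{nk}$.

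In general, the measure defining $\mathcal D_{0,1}$ has an atom exactly when $\mu_f$ has an atom below the Fermi energy. Wiener's theorem then gives a criterion. For $\beta>1/2$, the function $t^{(1-\beta)^2}F_0(t)$ has a nonzero long-time mean square if and only if such an occupied bound state exists.

### B. Expansion over all thresholds

We now suppose that the singularities are isolated.

**A2:** Away from zero, $\nu$ has a smooth density except at finitely many points $e_1,\dots,e_J$. Let $\nu_j$ be $\nu$ times a nonnegative smooth cutoff of small support that equals one near $e_j$. Put $g_j(t)=\int e^{-it(|x|-|e_j|)}d\nu_j(x)$. Each $e_j$ is of one of two kinds.

- It is an isolated atom, that is, a bound state. We then put $\kappa_j=0$ and $c_j=\nu(\{e_j\})$.
- There are $\kappa_j>0$ and $c_j\neq0$ such that, for all $p\geq 0$,

$$
\partial_t^p\big[g_j(t)-c_j(it)^{-\kappa_j}\big]=o(t^{-\kappa_j-p}).
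\tag{26}
$$

The difference $\bar\nu-\sum\nu_j$ is smooth and can be discarded as in Step 1. Each hard excitation then lies near some $e_j$. We use $\eta=|x|-|e_j|$ as its coordinate.

For a smooth function of compact support, $\Psi(\eta)=\int\hat\Psi(\tau)e^{-i\tau\cdot\eta}d\tau$, we have

$$
\int\Psi(\eta)\prod_a\eta_a^{p_a}e^{-it\eta_a}\,d\nu_{j_a}=\int d\tau\,\hat\Psi(\tau)\prod_a(i\partial_t)^{p_a}g_{j_a}(t+\tau_a).
\tag{27}
$$

By (26), $|\partial_t^pg_j(t+\tau)|\le Kt^{-\kappa_j-p}(1+|\tau|)^{\kappa_j+p}$. So (27) is bounded by $t^{-\sum(\kappa_{j_a}+p_a)}$ times a norm involving finitely many derivatives of $\Psi$. By dominated convergence it equals

$$
\Psi(0)\prod_ac_{j_a}(\kappa_{j_a})_{p_a}(it)^{-\kappa_{j_a}-p_a},
$$

up to a term of smaller order. The same reasoning applies after differentiation in $t$.

We first dispose of large $l$. Choose $p$ such that $p\kappa_j\ge N$ whenever $\kappa_j>0$. A bound state holds at most one excitation, since $\Pi$ vanishes at coinciding points. Hence for $l\ge p+J$ at least $p$ excitations have $\kappa_j>0$. Integrate over $p$ of them using the bound on (27), with $\Psi$ the insertion factor $Q$ times a cutoff. By (19) all these terms together are $O(t^{-N})$.

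There remain finitely many occupation patterns $\mathbf m=(m_1,\dots,m_J)$, where $m_j$ counts the excitations near $e_j$. For such a pattern, $\Omega_k(X)$ is a smooth function times one squared Vandermonde determinant for each $e_j$. By (23) we may include $(it)^{\gamma_k}T_k$ in the smooth function without changing its leading value.

Apply (27) to each monomial of the Vandermonde factors. By the Andréief identity, a cluster of $m$ excitations contributes, including its factor $1/m!$,

$$
c^m(it)^{-m(m-1+\kappa)}\det\big[(\kappa)_{a+b}\big]_{a,b=0}^{m-1}=c^m(it)^{-m(m-1+\kappa)}\prod_{a=0}^{m-1}a!\,(\kappa)_a .
$$

The last equality is the Hankel determinant of the Laguerre weight.

This proves our third result. *Under A1 and A2, for every $N$,*

$$
\boxed{\;F_n(t)=\sum_{\mathbf m:\ \alpha_{\mathbf m}<N}\mathcal A_{\mathbf m}\,e^{-iE_{\mathbf m}t}\,(it)^{-\alpha_{\mathbf m}}\,[1+\varepsilon_{\mathbf m}(t)]+O(t^{-N}).\;}
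\tag{28}
$$

*Here $m_j\ge0$, with $m_j\le1$ for bound states, and $t^p\partial_t^p\varepsilon_{\mathbf m}(t)\to0$ for every $p\ge0$. With $s_j=\operatorname{sgn}e_j$ and $k=n-\sum_js_jm_j$,*

$$
\begin{aligned}
E_{\mathbf m}&=\sum_jm_j|e_j|,\qquad \alpha_{\mathbf m}=(k-\beta)^2+\sum_jm_j(m_j-1+\kappa_j),\\
\mathcal A_{\mathbf m}&=C_k\prod_{i<j}|e_i-e_j|^{2s_is_jm_im_j}\prod_j\Big[c_j^{m_j}\,|e_j|^{2ks_jm_j}\prod_{a=0}^{m_j-1}a!\,(\kappa_j)_a\Big].
\end{aligned}
\tag{29}
$$

The derivative estimates show that the corrections $\varepsilon_{\mathbf m}$ do not oscillate. A weak term is therefore not hidden in the correction to a stronger term of another frequency.

## V. Consequences for the x-ray problem

We take a single band $[e_-,e_+]$ containing zero in its interior, with

$$\rho(\epsilon)=\sqrt{(\epsilon-e_-)(e_+-\epsilon)}\;\tilde\rho(\epsilon),$$

where $\tilde\rho$ is smooth and positive on the closed band. Then $\operatorname{Re}D(\epsilon+i0)$ is smooth on the closed band, because the Hilbert transform of the square root is linear there. In the band, $d\mu_f=\rho\,d\epsilon/|D|^2$.

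Let $V_c$ be the coupling at which $D(e_-)=0$. Near each edge the density of $\nu$ is $|x-e_\pm|^{\kappa_\pm-1}$ times a smooth function, whose value at the edge we call $d_\pm$. We have $\kappa_\pm=3/2$, except that $\kappa_-=1/2$ at $V=V_c$. For $V>V_c$ there is also a bound state $e_b<e_-$. Thus A2 holds, with

$$
c_\pm=d_\pm\Gamma(\kappa_\pm)\,e^{i\pi\kappa_\pm},\qquad c_b=\frac{D_>(e_b)^2}{|D'(e_b)|}.
\tag{30}
$$

For $V\le V_c$, terms containing $c_b$ are absent.

### A. Green function of the core hole

The terms of (28) with at most one hard excitation are

$$
\begin{aligned}
F_0(t)\sim{}&C_0(it)^{-\beta^2}+\frac{C_1c_b}{e_b^2}\,e^{-i|e_b|t}(it)^{-(1-\beta)^2}\\
&+\frac{C_1c_-}{e_-^2}\,e^{-i|e_-|t}(it)^{-(1-\beta)^2-\kappa_-}+\frac{C_{-1}c_+}{e_+^2}\,e^{-ie_+t}(it)^{-(1+\beta)^2-3/2}+\cdots
\end{aligned}
\tag{31}
$$

The first three terms are the finite-band counterparts of those discussed in Ref. [12], now with all coefficients determined. For $\beta>1/2$ the bound-state term dominates whenever it is present.

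No crossover to the halved exponents of Ref. [8] occurs in the undamped model (1). The exponent $\beta^2/2$ belongs to the static overlap $\sqrt Z$ of Eq. (12), whereas $F_0$ contains $Z$ itself.

### B. Nonequilibrium Green function of the conduction electrons

For $\beta<1/2$ the ratio of the leading terms of $F_1$ and $F_0$ gives

$$
\mathcal G_c(t)=-\frac1{Vt}\,\frac{\Gamma(1-\beta)}{\Gamma(\beta)}\,(i\zeta t)^{2\beta}\,[1+o(1)].
\tag{32}
$$

As $V\to0$ this reduces to the free result $-\rho(0)/t$.

For $\beta>1/2$ and $V>V_c$, both functions are dominated by a cloud of charge one. The cloud cancels in the ratio, and $\mathcal G_c$ does not decay:

$$
\mathcal G_c(t)=-\frac{i\,e_b^2}{Vc_b}\,e^{i|e_b|t}\,[1+o(1)].
\tag{33}
$$

### C. Absorption amplitude

The terms of $F_1$ due to the main edge, the bound state and the top of the band are

$$
F_1(t)\sim C_1(it)^{-(1-\beta)^2}+\frac{C_2c_b}{e_b^4}\,e^{-i|e_b|t}(it)^{-(2-\beta)^2}+C_0c_+\,e^{-ie_+t}(it)^{-\beta^2-3/2}+\cdots
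\tag{34}
$$

The spectra are also controlled pointwise. For $E<r$ only $l=0$ contributes to (18). Equation (14) gives $\ln f(y)=-2\theta'(0)|y|\ln|y|+O(|y|)$. With the exponential moments of $\Lambda(\hat Y)$ supplied by (22), we find

$$
A_n(E)=\frac{C_n}{\Gamma(\gamma_n)}\,E^{\gamma_n-1}\big[1-2\theta'(0)E\ln E+O(E)\big].
\tag{35}
$$

This requires only A1.

Under A2, each term of (28) is $e^{-iE_{\mathbf m}t}$ times a function whose $p$th derivative is $O(t^{-\alpha_{\mathbf m}-p})$. Its Fourier transform is smooth away from $E_{\mathbf m}$. Since $N$ is arbitrary, *the spectra are infinitely differentiable outside the discrete set of energies $E_{\mathbf m}$.*

Suppose that no other pattern has energy $|e_b|$. If we remove the term $X=\{e_b\}$ from (18), the same argument shows that the rest is smooth near $|e_b|$. With $\eta=E-|e_b|$, the second threshold is therefore

$$
A_n(E)=\text{smooth}+\frac{C_{n+1}\,c_b}{|e_b|^{2n+2}\,\Gamma(\gamma_{n+1})}\;\eta_+^{\gamma_{n+1}-1}\,\big[1+O(\eta\ln|\eta|)\big].
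\tag{36}
$$

This proves the exponents of Ref. [4] and supplies their amplitudes.

Finally, we allow an energy-dependent optical matrix element $w(\epsilon)$, analytic near $[-R,R]$. The border column $v_j$ of the determinant behind (8) becomes $v_j\tilde w(x_j)$, where

$$
\tilde w(z)=w(z)+V\int\frac{w(\epsilon)-w(z)}{\epsilon-z}\,d\mu(\epsilon).
$$

Expanding along that column shows that the amplitude is multiplied by

$$
\ell(X)=\oint\frac{dz}{2\pi i}\,\frac{\tilde w(z)}{z\,D_<(z)}\prod_{x\in X}(1-x/z)^{-s_x}.
\tag{37}
$$

The contour encloses $[-R,R]$, and here $X$ includes all excitations.

Thus $|\ell|^2$ is a double contour integral of products over the excitations. Each factor is analytic and nonzero, equals one at $x=0$, and is bounded by $e^{K|x|}$. Absorbing these factors in $\nu$ and $f$ preserves (15), (21) and the insertion estimate, uniformly on the contours. In (28), the bracket $1+\varepsilon_{\mathbf m}$ is then replaced by $|\ell(X_{\mathbf m})|^2+\varepsilon_{\mathbf m}$, where $X_{\mathbf m}$ contains each $e_j$ with multiplicity $m_j$.

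## VI. Conclusions

We have shown that the x-ray spectrum of the contact MND model is, at each energy, a finite sum over hard excitations dressed by a soft cloud. The cloud is distributed by a z-measure with an explicit multiplicative correction. Its parameter is $k-\delta(0)/\pi$, where the charge $k$ is fixed by the hard excitations. All transition probabilities are positive, and the single bound (11) justifies both the thermodynamic and the long-time limit. No restriction on the coupling is needed.

This settles, for the contact model, the two questions left open in Ref. [8]: the absorption amplitude of the undamped problem, and the effect of bound states at strong coupling. It also determines all higher thresholds, including those with several excitations at the same band singularity.

The derivation concerns one channel, zero temperature and a bounded band. Independent channels or spin components contribute further factors $F_0$. Logarithmic band singularities, which occur in two dimensions, are covered by (18) and (24) but can violate A2. We have not treated the zero-range continuum limit or potentials that mix channels.

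## References

[1] P. W. Anderson, Phys. Rev. Lett. **18**, 1049 (1967); Phys. Rev. **164**, 352 (1967).

[2] G. D. Mahan, Phys. Rev. **163**, 612 (1967).

[3] P. Nozières and C. T. De Dominicis, Phys. Rev. **178**, 1097 (1969).

[4] M. Combescot and P. Nozières, J. Phys. (Paris) **32**, 913 (1971).

[5] J. J. Hopfield, Comments Solid State Phys. **2**, 40 (1969).

[6] K. Ohtaka and Y. Tanabe, Rev. Mod. Phys. **62**, 929 (1990). The use of Cauchy determinants and dispersion integrals in Sec. III A follows this tradition.

[7] M. Gebert, H. Küttler, P. Müller and P. Otte, *The exponent in the orthogonality catastrophe for Fermi gases*, arXiv:1407.2512, and references therein.

[8] V. Janiš, *Complete Wiener-Hopf solution of the x-ray edge problem*, arXiv:cond-mat/9606071.

[9] E. L. Basor and Y. Chen, *The X-ray problem revisited*, arXiv:math-ph/0302032.

[10] E. L. Basor and C. A. Tracy, Physica A **177**, 167 (1991); P. Deift, A. Its and I. Krasovsky, Ann. Math. **174**, 1243 (2011); D. B. Gutman, Y. Gefen and A. D. Mirlin, arXiv:1010.5645.

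[11] E. Basor, T. Ehrhardt and J. A. Virtanen, arXiv:2307.00825.

[12] M. Knap, A. Shashi, Y. Nishida, A. Imambekov, D. A. Abanin and E. Demler, Phys. Rev. X **2**, 041020 (2012).

[13] R. Schmidt, M. Knap, D. A. Ivanov, J.-S. You, M. Cetina and E. Demler, Rep. Prog. Phys. **81**, 024401 (2018). See also *Temporal structures of the X-ray photoemission problem*, arXiv:2502.11317.

[14] A. Imambekov, T. L. Schmidt and L. I. Glazman, Rev. Mod. Phys. **84**, 1253 (2012).

[15] N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov and V. Terras, J. Stat. Mech. (2011) P12010; (2012) P09001.

[16] S. Kerov, G. Olshanski and A. Vershik, Invent. Math. **158**, 551 (2004), arXiv:math/0312270.

[17] G. Olshanski, *An introduction to harmonic analysis on the infinite symmetric group*, arXiv:math/0311369. The gamma-function weights in (14), and the mixture (7), appear in the theory of z-measures developed by A. Borodin and G. Olshanski, Commun. Math. Phys. **211**, 335 (2000).
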